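\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{fact}[definition]{Fact}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Zg}{Zg}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\mN}{\mathcal{N}}
\newcommand*{\mX}{\mathcal{X}}
\newcommand*{\eset}{\varnothing}
\newcommand*{\seq}{\subseteq}
\newcommand*{\sm}{\setminus}
\renewcommand*{\phi}{\varphi}


\begin{document}

\title[Pure injective modules over entire functions]{Indecomposable pure injective modules over the ring of entire functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
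We give a short algebraic proof of the classification of the points of the Ziegler spectrum of the ring of entire functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

In \cite{LPPT} L'Innocente, Point, Puninski and Toffalori classified the indecomposable pure injective modules over the ring $E$ of entire functions, that is, the points of its Ziegler spectrum $\Zg_E$. By their Theorem~4.5, a point is specified by an ultrafilter $U$ on a discrete subset $D$ of $\C$ and by two cuts on $\N^D/U$, up to shifting the cuts in opposite directions. The main work in their proof is done by results of Puninski and Toffalori on indecomposable pp-types over B\'ezout domains and on their envelopes \cite[Thm.~4.5, L.~4.6, 4.7]{P-T15}.

One could instead localize and quote the classification over valuation domains. It goes back to Ziegler \cite{Zie}, and was extended to serial rings, in the language of pairs of ideals, by Eklof and Herzog \cite{E-H}; see also \cite[Ch.~11]{Punb}. The model theoretic treatments rely on normal forms for pp-formulae, on the distributivity of the lattice of these formulae, and on the theory of indecomposable pp-types and their envelopes. An algebraic account is in Fuchs and Salce \cite[Sect.~XIII.5]{F-S}, as part of the structure theory of pure injective modules over valuation domains.

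The purpose of this note is to prove the whole theorem, including the case of valuation domains, without these tools. We need only three textbook facts on purity: over a B\'ezout domain it is tested by divisibility, pure injective envelopes exist, and an indecomposable pure injective module has a local endomorphism ring. The key step is Lemma~\ref{link}, which relates two elements of such a module and is proved by constructing one endomorphism. Applied once, it shows that the annihilator and the divisors of a nonzero element determine the module. Applied again, it shows that the invariants of any two nonzero elements differ by a shift. The classification is completed in Theorem~\ref{points}, and no pp-formula occurs before then. In the last section we deduce in a few lines the description of the isolated points and their density \cite[Thm.~5.2]{LPPT}.

Our contribution is the shortened argument; the theorems belong to the authors named above. The invariants and their shifts are those of \cite{E-H} and \cite{P-T15}, and the uniserial modules which realize them are Ziegler's. Other borrowed ideas are credited where they appear.

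\section{Entire functions}\label{S-entire}

Let $Q$ be the field of meromorphic functions on $\C$. For $q\in Q$ and $t\in\C$ we write $\mu_q(t)$ for the order of $q$ at $t$, with $\mu_0=\infty$. The set of zeroes of $f\in E$ is denoted by $Z(f)$. We call a subset of $\C$ \textbf{discrete} if it has no accumulation point in $\C$. Two classical results are all that we need from analysis.

\begin{fact}\label{weier}(Weierstrass, see \cite[Ch.~5]{Ahl})
The maps $\mu_f$, $0\neq f\in E$, are exactly the maps from $\C$ to $\N=\{0,1,\dots\}$ with discrete support.
\end{fact}

Since a meromorphic function without poles is entire, $f$ divides $g$ in $E$ iff $\mu_f\leq\mu_g$. Hence $\gcd(f,g)$ and $\lcm(f,g)$ exist, with orders $\min(\mu_f,\mu_g)$ and $\max(\mu_f,\mu_g)$.

\begin{fact}\label{bez}(Helmer \cite{Hel})
$E$ is a \textbf{B\'ezout domain}, that is, its finitely generated ideals are principal. Thus $fE+gE=\gcd(f,g)E$.
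\end{fact}

\section{Ideals and cuts}\label{S-ideal}

Here we translate ultrafilters and cuts into valuations and ideals. The valuations are classical, see Alling \cite{All}.

\subsection{Ultrafilters}

Throughout, an \textbf{ultrafilter} is an ultrafilter on $\C$ which has a discrete member. This is the same as an ultrafilter on a discrete set $D$, once two such ultrafilters are identified when they have the same restriction to a common member, as they are in \cite{LPPT}.

Given $U$, consider the linearly ordered group $\Gamma_U=\Z^{\C}/U=\Z^D/U$, whose nonnegative part is $\mN_U=\N^D/U$. Let $v(q)\in\Gamma_U$ be the class of $\mu_q$, for $0\neq q\in Q$, and let $v(0)=\infty$. Then $v$ is a valuation on $Q$, because the order at each $t$ is one. By Fact~\ref{weier} it maps $E\sm\{0\}$ onto $\mN_U$, hence $Q\sm\{0\}$ onto $\Gamma_U$. For $f\in E$ we have $v(f)>0$ iff $Z(f)\in U$.

Let $V_U=\{q\in Q\mid v(q)\geq 0\}$. If $q\in V_U$ and $g\in E$ is chosen with $\mu_g=\max(-\mu_q,0)$, then $qg\in E$ and $v(g)=0$. Therefore $V_U$ is the localization of $E$ obtained by inverting all $g$ with $Z(g)\notin U$.

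We say that $U$ \textbf{supports} an ideal $I$ of $E$ if $Z(f)\in U$ for all $f\in I$. Every proper ideal is supported by some ultrafilter. This is trivial for $I=0$. Otherwise the sets $Z(f)$, $0\neq f\in I$, are nonempty and discrete, and they are closed under finite intersections by Fact~\ref{bez}.

\subsection{Weakly prime ideals}

A proper ideal $I$ of $E$ is called \textbf{weakly prime} if $\lcm(f,g)\in I$ implies $f\in I$ or $g\in I$. By a \textbf{cut} on $\mN_U$ we mean an upward closed subset $C$, possibly empty, with $0\notin C$. Taking the values of nonzero elements identifies the proper ideals of $V_U$ with cuts. The ideal with cut $C$ meets $E$ in
\[
I_C=\{f\in E\mid f=0 \text{ or } v(f)\in C\},
\]
and $C$ is recovered from $I=I_C$ as $c(I)=v(I\sm\{0\})$. The next lemma is a form of \cite[L.~3.4, Prop.~3.5]{LPPT}.

\begin{lemma}\label{cuts}
The weakly prime ideals supported by $U$ are exactly the ideals $I_C$. If such an ideal $I$ is nonzero, then the sets $Z(g)$, $0\neq g\in I$, are exactly the discrete members of $U$. In particular $I$ determines $U$.
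\end{lemma}
\begin{proof}
Clearly $U$ supports $I_C$, and $I_C$ is weakly prime because $v(\lcm(f,g))=\max(v(f),v(g))$.

Conversely, let $I$ be weakly prime and supported by $U$. It suffices to show that, if $0\neq f\in I$, $g\in E$ and $v(f)\leq v(g)$, then $g\in I$. The set $K=\{t\mid\mu_f(t)\leq\mu_g(t)\}$ belongs to $U$. By Fact~\ref{weier} write $f=f_1f_2$ with $Z(f_1)\seq K$ and $Z(f_2)\cap K=\eset$. Then $f=\lcm(f_1,f_2)$, and $f_2\notin I$ since $Z(f_2)\notin U$. So $f_1\in I$, and $f_1$ divides $g$.

Finally, let $D\in U$ be discrete and $0\neq f\in I$. Choose $g\in E$ whose order is $\max(\mu_f,1)$ on $D$ and $0$ elsewhere. Then $Z(g)=D$ and $v(g)=v(f)$, whence $g\in I$.
\end{proof}

An \textbf{admissible triple} is either $(\eset,0,0)$, or a triple $(U,I,J)$ in which $I,J$ are weakly prime ideals supported by the ultrafilter $U$ and not both zero. The triple $(\eset,0,0)$ is \textbf{equivalent} only to itself. Two other triples $(U,I,J)$ and $(U',I',J')$ are \textbf{equivalent} if $U=U'$ and
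\begin{equation}\label{eq}
c(I')=c(I)-\gamma,\qquad c(J')=c(J)+\gamma\qquad\text{for some }\gamma\in\Gamma_U.
\end{equation}

These are the notions of \cite{LPPT}. Indeed, by Lemma~\ref{cuts}, the ultrafilter attached there to $0\neq f\in I$ is the restriction of $U$ to $Z(f)$. If $\gamma\geq0$ in \eqref{eq}, then $\gamma\notin c(I)$ because $0\notin c(I')$, and we have their direct shift; if $\gamma\leq0$ we have the inverse shift. The zero ideal has the empty cut, so \eqref{eq} covers cases 1)--3) of \cite[Thm.~4.5]{LPPT}, and $(\eset,0,0)$ is case 4).

\section{Pure injective modules}\label{S-pure}

Let $R$ be a commutative ring. An embedding of $R$-modules is \textbf{pure} if it remains injective after tensoring with any module. A module $N$ is \textbf{pure injective} if homomorphisms into $N$ extend along pure embeddings. A nonzero indecomposable pure injective module will be called a \textbf{point} over $R$. Here are the three facts mentioned in the introduction.

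\begin{fact}\label{rd}(Warfield \cite{War})
Let $R$ be a B\'ezout domain, for instance a valuation domain. A homomorphism $h:A\to X$ is a pure embedding iff $h(u)\in Xc$ implies $u\in Ac$, for all $u\in A$ and $c\in R$. (The case $c=0$ expresses injectivity.)
\end{fact}

\begin{fact}\label{hull}(\cite[Prop.~6]{War})
Every module $A$ is a pure submodule of a pure injective module $H$, its \textbf{pure injective envelope}, such that a homomorphism $H\to X$ is injective whenever its restriction to $A$ is a pure embedding.
\end{fact}

\begin{fact}\label{local}(\cite[Thm.~9]{Z-Z})
The endomorphism ring of a point is local. In particular, if an endomorphism $e$ of a point kills a nonzero element, then $1-e$ is an automorphism.
\end{fact}

For a nonzero element $m$ of an $R$-module $N$ put
\[
I_R(m)=\{b\in R\mid mb=0\},\qquad J_R(m)=\{a\in R\mid m\notin Na\}.
\]

\subsection{Valuation domains}

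In this subsection $R=V$ is any valuation domain, so of any two elements of $V$ one divides the other. We write $F$ for its quotient field and omit the subscript $V$. Both $I(m)$ and $J(m)$ contain $0$, do not contain $1$, and are closed under taking multiples. Hence they are proper ideals. We call $(I(m),J(m))$ the \textbf{pair} of $m$.

We begin with a version of the standard extension property for partial maps into pure injective modules, cf.\ \cite[\S3]{Zie}.

\begin{lemma}\label{ext}
Let $N$ be pure injective and let $X$ be any module. Suppose that $x_1,\dots,x_k\in X$ and $m_1,\dots,m_k\in N$ are such that $\sum x_ir_i\in Xc$ implies $\sum m_ir_i\in Nc$, for all $r_i,c\in V$. Then some homomorphism $X\to N$ sends each $x_i$ to $m_i$.
\end{lemma}
\begin{proof}
Let $Y=(N\oplus X)/\sum(m_i,-x_i)V$. If the image of $n\in N$ lies in $Yc$, then $n-\sum m_ir_i\in Nc$ and $\sum x_ir_i\in Xc$ for some $r_i$, hence $n\in Nc$. So $N\to Y$ is a pure embedding and has a retraction. Compose this retraction with $X\to Y$.
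\end{proof}

Now comes the key step. For $a=0$ it is a concrete form of the known principle that any two nonzero elements of a point are linked. The use of the local endomorphism ring is in the spirit of Ziegler's criterion \cite[4.4]{Zie}.

\begin{lemma}\label{link}
Let $N$ be a point, let $m,n\in N$ and $a\in V$, and suppose that $m\notin Na$ and $n\neq0$. Then there are $r,s,c\in V$ such that
\[
c\mid ar,\qquad mr-ns\in Nc,\qquad mr\notin Nc.
\]
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{ext} gives $h:N\oplus V\to N$ with $h(m,a)=m$ and $h(-n,0)=0$. The restriction $e$ of $h$ to $N$ kills $n$, so $1-e$ is an automorphism. But $(1-e)(m)=h(0,1)a\in Na$, hence $m\in Na$, a contradiction.
\end{proof}

\begin{lemma}\label{shift}
Let $N$ be a point, $m\in N$, $b\in V$ and $mb\neq0$. Then $I(mb)=b^{-1}I(m)$ and $J(mb)=bJ(m)$.
\end{lemma}
\begin{proof}
An element of $V\sm bV$ divides $b$, so it lies neither in $I(m)$ nor in $J(mb)$. Thus both ideals are contained in $bV$. This gives the first equality, and reduces the second to the claim that $mb\in Nab$ iff $m\in Na$.

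Only one implication needs proof. Suppose that $mb=wab$ with $w\in N$, but $m\notin Na$. Then $u=m-wa$ satisfies $ub=0$ and $u\notin Na$. Lemma~\ref{link}, applied to $u$ and $mb$, gives $r,s,c$ with $c\mid ar$, $ur-mbs\in Nc$ and $ur\notin Nc$. Since $ur\neq0=ub$, we have $r\mid b$, hence $c\mid ab$. But then $mb=wab\in Nc$, and so $ur\in Nc$, a contradiction.
\end{proof}

\begin{prop}\label{unique}
Let $m,m'$ be nonzero elements of points $N,N'$, with pairs $(I,J)$ and $(I',J')$.

1) If $(I',J')=(I,J)$, then some isomorphism $N\to N'$ sends $m$ to $m'$.

2) $N\cong N'$ iff $(I',J')=(q^{-1}I,qJ)$ for some $0\neq q\in F$.
\end{prop}
\begin{proof}
1) By Lemma~\ref{shift}, each of the conditions $mr\in Nc$ and $m'r\in N'c$ holds iff $r\in I$ or $c\notin rJ$. So Lemma~\ref{ext} gives $h:N\to N'$ and $h':N'\to N$ with $h(m)=m'$ and $h'(m')=m$. As $1-h'h$ kills $m$ and $1-hh'$ kills $m'$, both $h'h$ and $hh'$ are automorphisms.

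2) Suppose that $q$ exists. Exchanging $m$ and $m'$ if necessary, we may assume $q\in V$. From $1\notin I'$ we get $q\notin I$. Thus $mq\neq0$ has the pair $(I',J')$ by Lemma~\ref{shift}, and 1) applies.

Conversely, we may assume $N=N'$. Lemma~\ref{link} with $a=0$ gives multiples $u=mr$ and $u'=m's$, and $c\in V$, such that $u-u'\in Nc$ and $u,u'\notin Nc$. If $u\in Nd$, then $c\nmid d$, hence $d\mid c$ and $u'\in Nd$. If $ub=0$, then $u'b\in Ncb$; since $c\in J(u')$, Lemma~\ref{shift} forces $u'b=0$. By symmetry $u$ and $u'$ have the same pair. That is, $(r^{-1}I,rJ)=(s^{-1}I',sJ')$, and we take $q=r/s$.
\end{proof}

It remains to realize every pair. Following Ziegler we use quotients of submodules of $F$. The indecomposability of their envelopes is known (see also Facchini \cite[Prop.~5.1]{Fac}); we check it directly.

\begin{prop}\label{exist}
Let $I,J$ be proper ideals of $V$, and put $L=\bigcup_{a\in V\sm J}a^{-1}V\seq F$. The pure injective envelope $H$ of $A=L/I$ is a point, and $\bar1\in H$ has the pair $(I,J)$.
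\end{prop}
\begin{proof}
The submodules of $F$ form a chain, so $L$ is a submodule and $Lc+I=Lc\cup I$ for $c\in V$. As $A$ is pure in $H$, for $q\in L$ we obtain
\begin{equation}\label{div}
\bar q\in Hc\iff q\in Lc\cup I.
\end{equation}
Now $1\in Lc$ iff $c$ divides some $a\in V\sm J$, that is, iff $c\notin J$. Hence $J(\bar1)=J$, and clearly $I(\bar1)=I$.

Suppose that $H=H_1\oplus H_2$ with both summands nonzero. Neither projection $\pi_i:H\to H_i$ is injective, so by Fact~\ref{hull} neither restricts to a pure embedding of $A$. Thus there are $q_i\in L$ and $c_i\in V$ with
\[
\pi_i(\bar q_i)\in H_ic_i,\qquad q_i\notin Lc_i\cup I\qquad(i=1,2).
\]
By symmetry let $q_2=q_1r$, where $0\neq r\in V$. Replacing $(q_1,c_1)$ by $(q_1r,c_1r)$ preserves these conditions, so we may assume $q_1=q_2=q$. Choose $i$ such that $c_i$ divides both $c_1$ and $c_2$. Then $\bar q=\pi_1(\bar q)+\pi_2(\bar q)\in Hc_i$, contrary to \eqref{div}.
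\end{proof}

\subsection{Back to entire functions}

Since $V=V_U$ is a localization of $E$, every $E$-linear map between $V$-modules is $V$-linear. Further, a pure embedding of $V$-modules is pure over $E$, and $-\otimes_EV$ preserves pure embeddings. It follows that a $V$-module is a point over $V$ iff it is a point over $E$. We can now prove \cite[Thm.~4.5]{LPPT}.

\begin{theorem}\label{points}
For each nonzero element $m$ of a point $N$ over $E$ there is a unique admissible triple of the form $(U,I_E(m),J_E(m))$. Every admissible triple arises in this way, and it determines $(N,m)$ up to isomorphism. Two triples come from isomorphic points iff they are equivalent.

Consequently the points of $\Zg_E$ are in natural bijection with the equivalence classes of admissible triples.
\end{theorem}
\begin{proof}
By Fact~\ref{local}, the functions which do not act bijectively on $N$ form a proper ideal of $E$. If $U$ supports this ideal, then each $g$ with $Z(g)\notin U$ acts bijectively, so $N$ is a point over $V_U$.

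Let $U$ be any ultrafilter for which $N$ is a module over $V=V_U$. Then $I_E(m)=I_V(m)\cap E$ and $J_E(m)=J_V(m)\cap E$. By Lemma~\ref{cuts} these are weakly prime ideals supported by $U$, and their cuts are those of $I_V(m)$ and $J_V(m)$.

If both ideals vanish, then $m$ has the same pair as the element $1$ of the indecomposable injective $V$-module $Q$, so $(N,m)\cong(Q,1)$ by Proposition~\ref{unique}. Conversely, both ideals vanish for every nonzero element of $Q$. Thus $Q$ corresponds to $(\eset,0,0)$ and to no other triple.

If $N\not\cong Q$, then one of the two ideals is nonzero and determines $U$ by Lemma~\ref{cuts}. So the triple of $m$ is unique, and $N$ is a module over exactly one $V_U$. We may therefore fix $U$. Proposition~\ref{exist} realizes every pair of cuts on $\mN_U$, and by Proposition~\ref{unique}\,1) the cuts determine $(N,m)$. Finally, multiplication by $q$ translates the cut of an ideal by $v(q)$, and $v(q)$ runs over $\Gamma_U$. Hence the condition in Proposition~\ref{unique}\,2) is exactly \eqref{eq}.
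\end{proof}

\section{The Ziegler spectrum}\label{S-zieg}

A \textbf{pp-formula} $\phi(x)$ says that a finite homogeneous linear system in $x,y_1,\dots,y_l$ can be solved for the $y_i$. We write $\phi(X)$ for the set of elements satisfying it in a module $X$. The sets $(\phi/\psi)$, consisting of the points $N$ with $\phi(N)\not\seq\psi(N)$, form an open basis of $\Zg_E$.

\begin{fact}\label{defin}(see \cite[Thms.~3.4.7, 3.4.8]{Pre})
Over any ring, the class of modules $X$ with $\phi(X)\seq\psi(X)$ is closed under products, direct limits, pure submodules and pure injective envelopes.
\end{fact}

For $t\in\C$ and $k\geq1$ the module $E_t(k)=E/(z-t)^kE$ is uniserial of finite length, hence is a point.

\begin{theorem}\label{isol}
The isolated points of $\Zg_E$ are exactly the $E_t(k)$, and they form a dense subset.
\end{theorem}
\begin{proof}
Put $p=z-t$. The generator of $E_t(k)$ satisfies $xp^k=0$ but not $\exists y\,(xp^{k-1}=yp^k)$. If the same holds for an element $m$ of a point $N$, then $mp^k=0$, $mp^{k-1}\neq0$ and $m\notin Np$. Hence $I_E(m)=p^kE$ and $J_E(m)=pE$, and Theorem~\ref{points} gives $N\cong E_t(k)$. So $E_t(k)$ is isolated.

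A dense set contains all isolated points, so it remains to prove density. Suppose that $(\phi/\psi)$ contains no $E_t(k)$, and let $\mX$ be the class of $E$-modules from Fact~\ref{defin}. For $f\in E$, possibly zero, consider the natural map
\[
E/fE\longrightarrow\prod_{t\in\C,\ 1\leq k\leq\mu_f(t)}E_t(k).
\]
If the image of $g\in E$ is divisible by $c$, then $\mu_g\geq\min(\mu_c,\mu_f)$, so $g\in cE+fE$ by Fact~\ref{bez}. Thus the map is a pure embedding and $E/fE\in\mX$.

As $E$ is B\'ezout, each cyclic $E$-module is a direct limit of modules $E/fE$, and each quotient of a submodule of $Q$ is a directed union of cyclic $E$-modules. So $\mX$ contains the modules $L/I$ of Proposition~\ref{exist} over every $V_U$. By Fact~\ref{defin}, applied over $V_U$, it contains their envelopes. These are all the points, hence $(\phi/\psi)$ is empty.
\end{proof}

\begin{remark}
We have not treated the Cantor--Bendixson derivative $\Zg'_E$, but note that Theorems~5.5 and~5.6 of the arXiv version of \cite{LPPT} need an adjustment. With $p=z-t$, a point in the open set $(xp=0\,/\,x=0)$ has an element $m$ with $I_E(m)=pE$, and then $J_E(m)$ is $p^kE$ or $0$. The first case gives $E_t(k)$, and the second gives one further point, the Pr\"ufer module at $t$. This point is therefore isolated in $\Zg'_E$, and the polynomial $p$ does not act invertibly on it.
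\end{remark}

\end{document}
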